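\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Mesoscopic linear statistics of Wigner matrices from a single row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lodhia and Simm that mesoscopic linear statistics of $N\times N$ Hermitian Wigner matrices are asymptotically Gaussian, with covariance given by the $H^{1/2}$ inner product. No local semicircle law is assumed. One expansion of the resolvent in a single row of the matrix yields both the optimal variance bound and Stein's equation for the limit. The only probabilistic estimate we quote is the moment inequality for quadratic forms in independent variables. The proof works on every scale $N^{-1}\ll \im z\ll 1$.
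\end{abstract}
\maketitle

\section{Introduction}

This paper is about the fluctuations of the sum
\begin{equation}\label{lsmeso}
X_N^{\mathrm{meso}}(f):=\sum_{j=1}^N f(d_N(E-\lambda_j))
\end{equation}
over the eigenvalues $\lambda_1,\dots,\lambda_N$ of a large Wigner matrix. The energy $E\in(-2,2)$ is fixed and the scale is \emph{mesoscopic}, meaning that
\begin{equation}\label{scale}
d_N\to\infty,\qquad d_N/N\to0 .
\end{equation}
For the \emph{macroscopic} scale $d_N=1$, central limit theorems (CLTs) are classical, and the limiting variance involves the fourth moment of the entries \cite{BY05,LP09,Sh11}. Under \eqref{scale} this dependence disappears. We work with the following matrices.

\begin{definition}\label{def:wig}
A \emph{Wigner matrix} is an $N\times N$ Hermitian matrix $W$ whose entries $(W_{ij})_{i\le j}$ are independent and centered, with $\E|W_{ij}|^2=1$ and $\E W_{ij}^2=0$ for $i\ne j$. We assume that $\sup_{N,i,j}\E|W_{ij}|^p<\infty$ for every $p$. The \emph{normalized} matrix is $\cH=N^{-1/2}W$.
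\end{definition}

This includes the identically distributed sub-Gaussian entries considered in \cite{LS15}. As there, $C^{1,\alpha,\beta}(\R)$ is the class of functions $f$ such that $f'$ is uniformly $\alpha$-H\"older continuous and $|f(x)|+|f'(x)|=O(|x|^{-1-\beta})$ at infinity. We write $\tilde X_N^{\mathrm{meso}}(f):=X_N^{\mathrm{meso}}(f)-\E X_N^{\mathrm{meso}}(f)$ and $\hat f(q):=(2\pi)^{-1/2}\int f(x)e^{-iqx}\,dx$.

\begin{theorem}\label{th:main}
Let $\cH$ be a normalized Wigner matrix, let $E\in(-2,2)$, and assume \eqref{scale}. For $\alpha,\beta>0$ and $f_1,\dots,f_M\in C^{1,\alpha,\beta}(\R)$, the vector $(\tilde X_N^{\mathrm{meso}}(f_a))_{a\le M}$ converges in distribution to a centered Gaussian vector $(X(f_a))_{a\le M}$ with
\begin{equation}\label{covar}
\E\big(X(f_a)\overline{X(f_b)}\big)=\frac1{2\pi}\int_\R|q|\,\hat f_a(q)\overline{\hat f_b(q)}\,dq .
\end{equation}
\end{theorem}

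For $d_N=N^\gamma$ with $0<\gamma<1/3$, this is the main theorem of Lodhia and Simm \cite{LS15}. It followed a result of Boutet de Monvel and Khorunzhy \cite{BK99} for the resolvent with $\gamma<1/8$. He and Knowles \cite{HK17} reached all $\gamma<1$. They also treated real symmetric matrices and entries with only $4+\epsilon$ moments, which we do not. Landon and Sosoe \cite{LaS20} gave a shorter argument, for smoother test functions, by applying the cumulant expansion to the characteristic function. That approach has since been carried to much more general ensembles; see \cite{LSX19,R23,EL26}.

The proofs in \cite{LS15,HK17,LaS20} all start from the optimal local semicircle law, which has a substantial proof of its own. Our purpose is to show that the whole argument, including the bound that replaces this input, fits in a few pages. We use no martingale or cumulant expansion, no off-diagonal resolvent estimates, and no separate treatment of the spectral edges. As a by-product we obtain the full range \eqref{scale}, which was anticipated in \cite{LS15}. The Wigner results just quoted require $d_N\le N^{1-c}$.

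Let $G(z)=(\cH-z)^{-1}$ for $z$ in the upper half-plane $\HH$. The Stieltjes transforms of the spectrum and of the semicircle law are
\[
s_N(z):=\frac1N\tr G(z),\qquad s(z):=\int\frac{\varrho(x)\,dx}{x-z},\qquad \varrho(x):=\frac1{2\pi}\sqrt{(4-x^2)_+}\,.
\]
Recall that $s+1/s=-z$ and $|s|\le1$. We write $\norm{\cdot}_p$ for the $L^p$ norm of a random variable. Along the way we prove two results on the resolvent.

\begin{theorem}\label{th:var}
There is a constant $C$ such that, for all $N\ge3$ and all $z\in\HH$,
\[
\norm{\im s_N(z)-\im s(z)}_2\le\frac{C}{N\im z}.
\]
\end{theorem}

\begin{theorem}\label{th:vn}
Under the assumptions of Theorem \ref{th:main}, the finite-dimensional distributions of
\[
V_N(\omega):=\frac N{d_N}\big(s_N(E+\omega/d_N)-s(E+\omega/d_N)\big),\qquad\omega\in\HH,
\]
converge to those of the centered Gaussian process $V$ with $\E V(\omega)\overline{V(\omega')}=-(\omega-\overline{\omega'})^{-2}$ and $\E V(\omega)V(\omega')=0$.
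\end{theorem}

On bounded spectral domains, and for identically distributed entries, the estimate of Theorem \ref{th:var} is known, with higher moments as well; see Cacciapuoti, Maltsev and Schlein \cite{CMS15} and G\"otze, Naumov and Tikhomirov \cite{GNT15}. The process $V$ is the one denoted $\Gamma'^+_0$ in \cite{LS15}.

\subsection{Strategy of the proof}

The quantity $Q:=1+zs_N+s_N^2$ measures how far $s_N$ is from solving the equation for $s$. By the Schur complement formula, it is an average of $N$ terms, one for each row. The $k$th term is, to leading order, a quadratic form $\zeta_k$ in the $k$th row, centered given the other entries. The dependence of $\tr G$ on that row is, to leading order, $-\zeta_k'$. So we can compute $\E[Q\Phi]$ for a function $\Phi$ of $s_N$ by averaging over one row. The choice $\Phi=\overline Q$ gives Theorem \ref{th:var}. Taking for $\Phi$ a smooth function of the linear statistic gives Stein's equation, and hence Theorem \ref{th:vn}. Finally, a test function is a superposition of Poisson kernels. Since Theorem \ref{th:var} holds on all of $\HH$ with no loss, it bounds the superposition directly.

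The ingredients have the following origins. Removing a row inside the characteristic function, and passing to general test functions through the Poisson kernel, is Shcherbina's method for the macroscopic scale \cite{Sh11}; see also \cite{SW13}. Her paper is the closest to ours, and it contains the bound on a difference of logarithmic derivatives used in Lemma \ref{le:row}. Testing $Q$ against itself is the Stein-type method of G\"otze and Tikhomirov, developed in \cite{GNT15}. Multiplicative descent in $\im z$, and the stability of the imaginary part in the quadratic equation, come from \cite{CMS15}. Our contribution is to run both steps from one short expansion, to reduce the descent to a tail bound on the last bad dyadic scale, and to make the estimates uniform on $\HH$.

Section \ref{se:res} proves Theorems \ref{th:var} and \ref{th:vn}, and Section \ref{se:test} deduces Theorem \ref{th:main}. The Appendix records two standard facts about quadratic forms.

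\section{Gaussian limit for the Stieltjes transform}\label{se:res}

For a complex measure $\nu$ on $\HH$, put
\begin{equation}\label{sigma}
\sigma(\nu)^2:=\frac12\int_0^\infty q\,\Big|\int e^{iq\omega}\,d\nu(\omega)\Big|^2dq
=-\frac12\iint\frac{d\nu(\omega)\,d\overline\nu(\omega')}{(\omega-\overline{\omega'})^2}.
\end{equation}
This section leads up to the following statement.

\begin{proposition}\label{prop:clt}
Let $\nu$ be a finite complex measure with compact support in $\HH$. Under the assumptions of Theorem \ref{th:main}, $Z:=\im\int V_N\,d\nu$ converges in distribution to $\mathcal N(0,\sigma(\nu)^2)$.
\end{proposition}

Theorem \ref{th:vn} is the case of finitely supported $\nu$, by the Cram\'er--Wold device.

\subsection{Removing a row and some preliminaries}

We assume $N\geq 3$, and for $z=t+i\eta\in\HH$ we set
\[
\theta:=\frac1{N\eta},\qquad u:=z+s_N,\qquad Q:=1+s_Nu=(s_N-s)(s_N-1/s).
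\]
A prime on a function of $z$ denotes its derivative.

For random variables $A$ and $B\ge0$, we write $A\preceq B$, or $A=O_*(B)$, if $|A|\le KB$ for a random variable $K$ with $\norm K_p\le C_p$ for every $p<\infty$. The constants $C_p$ may not depend on $N$, on $z$ or on any index. Such bounds can be added and multiplied, by H\"older's inequality. When $B$ is deterministic they can also be averaged over parameters, by Minkowski's inequality.

Let $\cH_k$ be $\cH$ without its $k$th row and column, and let $G_k$ be its resolvent. Let $h_k$ be the $k$th column of $\cH$ without the diagonal entry. We write $\E_k$ for the conditional expectation given $\cH_k$, and define
\[
F_k:=z-\cH_{kk}+h_k^\dagger G_kh_k,\qquad u_k:=\E_kF_k=z+\frac1N\tr G_k,\qquad\xi_k:=F_k-u_k .
\]
The Schur complement formula states that $\det(z-\cH)=F_k\det(z-\cH_k)$. Cramer's rule and logarithmic differentiation give
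\begin{equation}\label{schur}
G_{kk}=-\frac1{F_k},\qquad u=u_k-\frac{F_k'}{NF_k}.
\end{equation}
Since $s_N$ is the average of the $G_{kk}$, we have
\begin{equation}\label{average}
Q=\frac1N\sum_{k=1}^NR_k,\qquad R_k:=\frac{F_k-u}{F_k}.
\end{equation}

Each of $\varphi=u,u_k,F_k$ is holomorphic on $\HH$ and satisfies $\im\varphi\ge\eta$. The Schwarz--Pick inequality therefore gives
\begin{equation}\label{pick}
|\varphi'|\le\frac{\im\varphi}\eta,\qquad\Big|\frac{\varphi'}\varphi\Big|\le\frac1\eta,\qquad|\varphi(t+i\eta)|\ge2^{-j}|\varphi(t+i2^j\eta)|\quad(j\ge0),
\end{equation}
where the third bound is obtained by integrating the second. In particular $|u-u_k|\le\theta$.

The spectral theorem gives $N^{-1}+N^{-2}\norm{G_k}_{\mathrm{HS}}^2=\theta\im u_k$ and $\eta\norm{G_k^2}_{\mathrm{HS}}\le\norm{G_k}_{\mathrm{HS}}$. Applying Lemma \ref{le:quad}(i) conditionally on $\cH_k$, with the matrices $G_k$ and $G_k^2$, we obtain
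\begin{equation}\label{xi}
\xi_k,\ \eta\xi_k'\preceq(\theta\im u_k)^{1/2}.
\end{equation}

We first show that the denominators are harmless.

\begin{lemma}[Bounds on the denominators]\label{le:denom}
For $\theta\le2$ we have $1/u\preceq1$ and $1/F_k\preceq1$. For $\theta\le1$ we also have $1/u_k\preceq1$ and $(G_k)_{jj}\preceq1$.
\end{lemma}

\begin{proof}
Put $c=1$ if $|t|\ge5$, and $c=1/12$ otherwise. At any point of $\HH$ with real part $t$,
\begin{equation}\label{gap}
c/2\le|u|<c\quad\Longrightarrow\quad|Q|=|1+u^2-zu|\ge1/2 .
\end{equation}
Indeed, in the first case $|zu|\ge5/2$ and $|1+u^2|\le2$. In the second case $\im z\le|u|<1/12$, so $|u^2-zu|\le\frac1{12}(5+\frac16)<\frac12$.

Let $z_j=t+i2^j\eta$ for $j\ge0$. By \eqref{xi} and $|u-u_k|\le\theta$, applied at $z_j$,
\[
e_{k,j}:=\frac{|F_k(z_j)-u(z_j)|}{1+|u(z_j)|}\preceq2^{-j/2}.
\]
Let $L_k$ be the least $l\ge0$ such that $e_{k,j}\le c/8$ for all $j\ge l$. Markov's inequality gives $\mathbb P(L_k>l)\le C_p2^{-pl/2}$ for every $p$, so $2^{L_k}\preceq1$. By the definition of $L_k$,
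\begin{equation}\label{good}
j\ge L_k\ \text{ and }\ |u(z_j)|\ge c/2\quad\Longrightarrow\quad|F_k(z_j)|\ge c/4 .
\end{equation}

Let $L$ be the least $l\ge0$ such that $|u(z_j)|\ge c$ for all $j\ge l$. It is finite because $|u(z_j)|\ge2^j\eta$. Suppose that $L=l+1$ with $l\ge0$. Then $c/2\le|u(z_l)|<c$ by \eqref{pick}. Also \eqref{good} applies with $j=l+L_k$, so $|F_k(z_l)|\ge2^{-L_k}c/4$ by \eqref{pick}. Hence \eqref{gap} and \eqref{average} give, on the event $\{L=l+1\}$,
\[
\frac12\le|Q(z_l)|\le\frac8{cN}\sum_{k=1}^N2^{L_k}e_{k,l}.
\]
The right side is $O_*(2^{-l/2})$. Thus $\mathbb P(L=l+1)\le C_p2^{-pl/2}$ for every $p$, and $2^L\preceq1$. Using \eqref{good} with $j=L+L_k$, and then \eqref{pick}, we find that $|u(z)|$ and $|F_k(z)|$ are at least $2^{-L-L_k}c/4$. This proves the first claim.

For the second, put $\rho=\sqrt{1-1/N}$. Then $\cH_k/\rho$ is a normalized Wigner matrix of size $N-1$. At the point $z/\rho$, its versions of $u$, $G$ and $\theta$ are $u_k(z)/\rho$, $\rho G_k(z)$ and $\theta/\rho\le2$. The first claim applies to it.
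\end{proof}

We now isolate the dependence on the $k$th row. Define
\[
\zeta_k:=\frac{\xi_k}{u_k},\qquad\tilde s_k:=\frac1N\tr G_k-\frac{u_k'}{Nu_k},\qquad\Lambda:=|z+2s_N|+\theta,\qquad\varepsilon:=\sqrt{\theta\Lambda}.
\]
Note that $\E_k\zeta_k=0$ and that $\tilde s_k$ is a function of $\cH_k$ alone.

\begin{lemma}[Expansion in one row]\label{le:row}
For $\theta\le1$ we have
\begin{gather}
\xi_k,\ \eta\xi_k',\ \zeta_k,\ \eta\zeta_k'\preceq\varepsilon,\qquad |u_k'|/N\le\varepsilon^2,\label{row1}\\
|s_N-\tilde s_k|\le2\theta,\qquad s_N-\tilde s_k\preceq\theta\varepsilon,\qquad s_N=\tilde s_k-\zeta_k'/N+O_*(\theta\varepsilon^2),\label{row2}\\
R_k=\zeta_k+\frac{F_k'}{NF_k^2}-\frac{\xi_k^2}{u_kF_k}=\zeta_k+O_*(\varepsilon^2).\label{row3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\im u_k\le\im u+\theta\le\Lambda$ and $\zeta_k'=\xi_k'/u_k-\zeta_ku_k'/u_k$. So \eqref{row1} follows from \eqref{pick}, \eqref{xi} and Lemma \ref{le:denom}.

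By \eqref{schur}, $s_N=\tilde s_k-D/N$, where $D:=F_k'/F_k-u_k'/u_k$ satisfies $|\eta D|\le2$. Since $F_k=u_k(1+\zeta_k)$, we have $D=\zeta_k'-D\zeta_k$. This gives first $\eta D\preceq\varepsilon$, and then $\eta(D-\zeta_k')\preceq\varepsilon^2$, which proves \eqref{row2}.

The identity in \eqref{row3} follows from $F_k-u=\xi_k+F_k'/(NF_k)$. For the bound, use Lemma \ref{le:denom} and $F_k'/N=u_k'/N+O_*(\theta\varepsilon)$, noting that $\theta\le\varepsilon$.
\end{proof}

\subsection{The second moment of $Q$}

\begin{proof}[Proof of Theorem \ref{th:var}]
Suppose first that $\theta\le1$. Put $\tilde Q_k:=1+z\tilde s_k+\tilde s_k^2$. By \eqref{row2},
\[
Q-\tilde Q_k=(s_N-\tilde s_k)(z+s_N+\tilde s_k)\preceq\theta\varepsilon\Lambda .
\]
Since $\tilde Q_k$ is a function of $\cH_k$ and $\E_k\zeta_k=0$, formula \eqref{average} gives
\[
\E|Q|^2=\frac1N\sum_{k=1}^N\E\Big[(R_k-\zeta_k)\overline Q+\zeta_k\overline{(Q-\tilde Q_k)}\Big].
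\]
The two terms in the bracket are $O_*(\theta\Lambda|Q|)$ and $O_*(\theta^2\Lambda^2)$. By H\"older's inequality,
\[
\norm Q_2^2\le C\theta\norm\Lambda_4\norm Q_2+C\theta^2\norm\Lambda_4^2,\qquad\text{so that}\qquad\norm Q_2\le C\theta\norm\Lambda_4 .
\]
Let $\kappa:=|z^2-4|^{1/2}=|s-1/s|$. The identity $(z+2s_N)^2=z^2-4+4Q$ shows that $\norm\Lambda_4\le\kappa+\theta+2\norm Q_2^{1/2}$. We conclude that
\begin{equation}\label{Qbound}
\norm Q_2\le C\theta(\kappa+\theta).
\end{equation}

Now put $\Delta:=|\im s_N-\im s|$. Because $|s|\le1$,
\begin{equation}\label{root}
|s_N-1/s|\ge\im s_N+\frac{\im s}{|s|^2}\ge\im s_N+\im s .
\end{equation}
So both factors in $Q=(s_N-s)(s_N-1/s)$ have modulus at least $\Delta$, and one of them has modulus at least $\kappa/2$. Thus $|Q|\ge\Delta\max(\Delta,\kappa/2)$. If $\kappa\ge\theta$, then $\norm\Delta_2\le2\norm Q_2/\kappa\le C\theta$. If $\kappa<\theta$, then $\norm\Delta_2^2\le\E|Q|\le C\theta^2$.

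Finally suppose that $\theta>1$. The function $\eta\mapsto\eta\im s_N(t+i\eta)$ is increasing, so $0\le\im s_N(z)\le\theta\im s_N(t+i/N)$. The right side is $O_*(\theta)$ by Lemma \ref{le:denom}, and $0\le\im s\le\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:clt}}

Choose a closed disc $\mathcal D\subset\HH$ containing the support of $\nu$, and a slightly larger concentric circle $\Gamma\subset\HH$. Write
\[
\delta:=d_N/N,\qquad z=E+\omega/d_N,\qquad w=E+\omega'/d_N .
\]
The points $\omega,\omega'$ range over $\mathcal D\cup\Gamma$ and its mirror image, and all estimates below are uniform in them and in $k$. Functions of $z$ are extended to the lower half-plane by their defining formulas, so that $\zeta_k(\overline z)=\overline{\zeta_k(z)}$.

For $\omega\in\mathcal D\cup\Gamma$, the parameter $\theta$ is of order $\delta\to0$. Lemma \ref{le:denom} gives $\Lambda\preceq1$, so $\varepsilon\preceq\delta^{1/2}$. Moreover $s(z)\to s_0:=(-E+i\sqrt{4-E^2})/2$. We put
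\[
b:=s_0-1/s_0=s_0-\overline{s_0}\ne0 .
\]
By \eqref{root}, $|s_N-s|\le|Q|/\im s$, so \eqref{Qbound} gives $\norm{V_N(\omega)}_2\le C$. We also have $1/u_k+s=(s/u_k)(u_k-u+s_N-s)$ and $Q=\delta V_N\,(s_N-1/s)$. Therefore
\begin{equation}\label{limits}
1/u_k(z)\to-s_0\qquad\text{and}\qquad\delta^{-1}Q(z)-bV_N(\omega)\to0\qquad\text{in }L^1 .
\end{equation}

\medskip\noindent\textit{Step 1: expansion.}
Let $g:\R\to\R$ be bounded with two bounded derivatives. By \eqref{row2}, $Z=Z_k-Y_k+O_*(\delta)$, where
\[
Z_k:=\delta^{-1}\im\int(\tilde s_k-s)(w)\,d\nu(\omega'),\qquad Y_k:=\im\int\frac{\zeta_k'(w)}{d_N}\,d\nu(\omega')\preceq\delta^{1/2}.
\]
The variable $Z_k$ is a function of $\cH_k$. In \eqref{row3} we may replace $F_k$ and $F_k'$ by $u_k$ and $u_k'$, using \eqref{row1} and Lemma \ref{le:denom}. This gives, for $\omega\in\mathcal D$,
\[
R_k=\zeta_k+r_k+O_*(\delta^{3/2}),\qquad r_k:=\frac{u_k'/N-\xi_k^2}{u_k^2}\preceq\delta .
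\]
Multiply by the Taylor expansion $g(Z)=g(Z_k)-g'(Z_k)Y_k+O_*(\delta)$ and use $\E_k\zeta_k=0$. We get
\begin{equation}\label{taylor}
\E[R_kg(Z)]=\E\big[g(Z_k)\,\E_kr_k\big]-\E\big[g'(Z_k)\,\E_k[\zeta_k(z)Y_k]\big]+O(\delta^{3/2}).
\end{equation}

\medskip\noindent\textit{Step 2: averaging over the row.}
We apply Lemma \ref{le:quad}(ii). The terms involving $\E W_{kk}^2$ and the fourth moments are $O_*(1)$, because $(G_k)_{jj}\preceq1$. By the resolvent identity,
\begin{equation}\label{cov}
N\E_k[\xi_k(z)\xi_k(w)]=1+\frac1N\tr G_k(z)G_k(w)+O_*(1)=\frac{u_k(z)-u_k(w)}{z-w}+O_*(1).
\end{equation}
For $w=z$ the quotient is $u_k'(z)$. Hence $\E_kr_k\preceq1/N$, and the first term of \eqref{taylor} is $o(\delta)$.

For $w\ne z$, divide \eqref{cov} by $d_Nu_k(z)u_k(w)$ to obtain
\[
\delta^{-1}\E_k[\zeta_k(z)\zeta_k(w)]=\frac{1/u_k(w)-1/u_k(z)}{\omega-\omega'}+O_*(1/d_N).
\]
Let $\omega\in\mathcal D$. By \eqref{limits}, this converges in $L^1$ to $0$ for $\omega'\in\Gamma$, and to $b/(\omega-\omega')$ for $\omega'$ on the mirror image of $\Gamma$. The left side is holomorphic in $\omega'$ off the real axis, so Cauchy's formula lets us differentiate these limits inside the two circles. Since $\partial_{\omega'}\zeta_k(w)=\zeta_k'(w)/d_N$, we find
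\begin{equation}\label{zetaY}
\delta^{-1}\E_k[\zeta_k(z)Y_k]\to-\frac b{2i}\int\frac{d\overline\nu(\omega')}{(\omega-\overline{\omega'})^2}\qquad\text{in }L^1 .
\end{equation}

\medskip\noindent\textit{Step 3: Stein's equation.}
Insert \eqref{zetaY} into \eqref{taylor}, note that $\E g'(Z_k)=\E g'(Z)+o(1)$, and average over $k$. By \eqref{average} and \eqref{limits}, the factor $b$ cancels and
\[
\E[V_N(\omega)g(Z)]=\frac{\E g'(Z)}{2i}\int\frac{d\overline\nu(\omega')}{(\omega-\overline{\omega'})^2}+o(1).
\]
Integrating against $\nu$ and taking imaginary parts gives
\[
\E[Zg(Z)]=\sigma(\nu)^2\,\E g'(Z)+o(1).
\]
Take $g(x)=\cos(qx)$ and $g(x)=\sin(qx)$. Then $\phi_N(q):=\E e^{iqZ}$ satisfies $\phi_N'(q)+\sigma(\nu)^2q\phi_N(q)\to0$ for each $q$. The left side is bounded on bounded intervals, since $\norm Z_2\le C$. Integrating, we obtain $\phi_N(q)\to\exp(-\sigma(\nu)^2q^2/2)$. \qed

\section{Extension to general linear statistics}\label{se:test}

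We now write $\omega=\tau+iy$ and $P_y(x):=\pi^{-1}\im(x-iy)^{-1}$ for the Poisson kernel. For a real function $\psi$ on $\HH$, put
\[
\norm\psi_{\HH}:=\int_\HH\frac{|\psi(\omega)|}y\,d\tau\,dy .
\]
If this is finite, define $\sigma(\psi)$ by the first formula in \eqref{sigma} with $d\nu=\psi\,d\tau\,dy$. Since $\int_0^\infty qe^{-2qy}\,dq=1/(4y^2)$, Minkowski's inequality shows that $\sigma$ is a seminorm with $\sigma(\psi)\le\norm\psi_\HH$. The next lemma is Calder\'on's reproducing formula for the Poisson kernel.

\begin{lemma}\label{le:poisson}
Let $f\in C^{1,\alpha,\beta}(\R)$ be real, and put $\psi(\tau+iy):=-\frac{4y}\pi(P_y''*f)(\tau)$. Then $\norm\psi_\HH<\infty$, and
\begin{equation}\label{rep}
f(x)=\int_\HH\im\Big(\frac1{x-\omega}\Big)\psi(\omega)\,d\tau\,dy,\qquad\sigma(\psi)^2=\frac1{2\pi}\int_\R|q||\hat f(q)|^2\,dq .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\alpha\le1$. Put $a=\alpha\beta/(1+\beta)$. We claim that
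\[
\int|f'(\tau-x)-f'(\tau)|\,d\tau\le C|x|^a .
\]
For $|x|\ge1$ this holds because $f'$ is integrable. For $0<|x|<1$, let $T=|x|^{-\alpha/(1+\beta)}$. H\"older continuity bounds the integral over $|\tau|\le2T$ by $CT|x|^\alpha$, and the decay of $f'$ bounds the rest by $CT^{-\beta}$. Both equal $C|x|^a$.

Since $P_y''*f=P_y'*f'$ and $\int P_y'=0$, it follows that
\[
\norm{P_y''*f}_{L^1(\R)}\le C\int|P_y'(x)||x|^a\,dx=Cy^{a-1}.
\]
The same norm is at most $\norm{P_y''}_{L^1(\R)}\norm f_{L^1(\R)}=Cy^{-2}$. It is therefore integrable over $y>0$, that is, $\norm\psi_\HH<\infty$.

Because $0<\im(x-\omega)^{-1}\le1/y$, the first integral in \eqref{rep} converges uniformly in $x$ to a continuous function. Its part over $1/n\le y\le n$ has Fourier transform
\[
\hat f(q)\int_{1/n}^n4yq^2e^{-2|q|y}\,dy .
\]
The factor multiplying $\hat f(q)$ increases to $1$ for $q\ne0$, so this part converges to $f$ in $L^2(\R)$. This proves the first formula. The same integral over $y$ gives $\int_\HH e^{iq\omega}\psi\,d\tau\,dy=\sqrt{2/\pi}\,\hat f(-q)$ for $q>0$, which proves the second.
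\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By splitting into real and imaginary parts, and by the Cram\'er--Wold device and polarization, it suffices to treat one real function $f$. Replacing $f(x)$ by $f(-x)$ preserves both the class and the variance \eqref{covar}. We may therefore study
\[
S_N:=\sum_{j=1}^Nf(d_N(\lambda_j-E))-N\int f(d_N(x-E))\varrho(x)\,dx=\int_\HH\im V_N(\omega)\,\psi(\omega)\,d\tau\,dy ,
\]
where the equality follows from \eqref{rep} and Fubini's theorem.

Theorem \ref{th:var} says that $\norm{\im V_N(\omega)}_2\le C/y$ for all $N\geq 3$ and $\omega\in\HH$. Let $\psi_n$ be the restrictions of $\psi$ to compact sets increasing to $\HH$, and put $S_{N,n}:=\int\im V_N\,\psi_n\,d\tau\,dy$. Then
\[
\sup_N\norm{S_N}_2\le C\norm\psi_\HH,\qquad\sup_N\norm{S_N-S_{N,n}}_2+|\sigma(\psi)-\sigma(\psi_n)|\le C\norm{\psi-\psi_n}_\HH\xrightarrow[n\to\infty]{}0 .
\]
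For each $n$, Proposition \ref{prop:clt} shows that $S_{N,n}$ converges in distribution to $\mathcal N(0,\sigma(\psi_n)^2)$. Hence $S_N$ converges in distribution to $\mathcal N(0,\sigma(\psi)^2)$. As $S_N$ is bounded in $L^2$, its mean tends to $0$, so $S_N-\E S_N$ has the same limit. By \eqref{rep}, the variance is the one in \eqref{covar}.
\end{proof}

\appendix
\section{Moments of quadratic forms}

\begin{lemma}\label{le:quad}
Let $v\in\mathbb C^n$ have independent centered entries with $\E|v_j|^2=1$ and $\E v_j^2=0$, and let $A,B$ be deterministic $n\times n$ matrices.
\begin{enumerate}
\item[(i)] For $p\ge2$ we have $\norm{v^\dagger Av-\tr A}_p\le C\norm A_{\mathrm{HS}}$, where $C$ depends only on $p$ and $\max_j\E|v_j|^{2p}$.
\item[(ii)] If the fourth moments are finite, then
\[
\E\big[(v^\dagger Av-\tr A)(v^\dagger Bv-\tr B)\big]=\tr AB+\sum_j(\E|v_j|^4-2)A_{jj}B_{jj}.
\]
\end{enumerate}
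\end{lemma}

Part (i) is the classical consequence of Burkholder's inequality given in \cite[Lemma B.26]{BS10}. Part (ii) follows by expanding the product. We use the lemma with $v=\sqrt N\,h_k$, which is independent of $\cH_k$ and $\cH_{kk}$.

\end{document}
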